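\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Normal}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\title{Quenched temporal limit theorems for odometer discrepancy in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count the visits of a Halton sequence, that is, an orbit of a product of $s$ mixed-radix odometers, to a fixed box. Only the time is random. For bounded radices we prove a temporal central limit theorem for every starting point and almost every box. For every orbit and every box, the discrepancy minus a moving average is asymptotically Gaussian. When $s\ge2$ the moving average cannot be omitted. For the classical Halton sequence in bases $2,3$ and the box $[0,\frac45)\times[0,\frac35)$, the limit law is a Gaussian minus an independent exponential variable. When $s\ge3$, purely exponential limits occur. When $s=1$ we allow arbitrary radices and give a necessary and sufficient condition for a Gaussian limit.
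\end{abstract}
\maketitle

\section{Introduction and main results}

For $1\le i\le s$ let $(b_{i,j})_{j\ge1}$ be a sequence of integers $b_{i,j}\ge2$, with $\gcd(b_{i,j},b_{i',j'})=1$ whenever $i\ne i'$. Put $B_{i,0}=1$ and $B_{i,j}=b_{i,1}\cdots b_{i,j}$. An element of $G_i=\varprojlim\Z/B_{i,j}\Z$ has an expansion $w=\sum_{j\ge1}w_jB_{i,j-1}$ with digits $0\le w_j<b_{i,j}$. We set
\[
\varphi_i(w)=\sum_{j\ge1}w_j/B_{i,j}.
\]
The product odometer adds $1$ to each coordinate of $G=\prod_iG_i$. We write $x+n$ for the $n$-th iterate of $x$. With $x=0$ and constant radices $b_{i,j}=b_i$, the points $(\varphi_i(n))_{i\le s}$ form the classical Halton sequence.

For $x\in G$ and $y\in[0,1)^s$, the local discrepancy is
\[
D_N=D_N(x,y)=\sum_{n=0}^{N-1}\Big(\prod_{i=1}^s\1_{\{\varphi_i(x_i+n)<y_i\}}-y_1\cdots y_s\Big).
\]
Let $N_H$ be uniform on $\{0,\dots,H-1\}$ and put $\cD_H=D_{N_H}$. The symbols $\E$ and $\Var$ refer to $N_H$ alone, so $x$ and $y$ stay fixed. We use throughout the abbreviations
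\[
\lambda=\log H,\qquad L=\log\lambda,\qquad K=\exp(L^3).
\]
Write $\|t\|$ for the distance from $t$ to $\Z$. We call $y$ \emph{nondegenerate} if
\[
\liminf_{J\to\infty}\frac1J\sum_{j<J}\|B_{i,j}y_i\|^2>0\qquad\text{for each }i.
\]
In \eqref{eq:V} we define a variance $V_H(y)$ that does not depend on $x$. For bounded radices it satisfies $V_H(y)\ll\lambda^s$, and $V_H(y)\asymp\lambda^s$ if $y$ is nondegenerate.

\begin{theorem}[Quenched temporal CLT]\label{thm:main}
Let $s\ge1$ and let the radices be bounded. Then
\[
\Var(\cD_H)\sim V_H(y)\asymp(\log H)^s,\qquad
\frac{\cD_H-\E[\cD_H]}{\sqrt{\Var(\cD_H)}}\Longrightarrow\Normal(0,1)
\]
as $H\to\infty$, in each of the following cases:
\begin{enumerate}
\item[(a)] for every $x\in G$ and Lebesgue-almost every $y$;
\item[(b)] for every nondegenerate $y$ and Haar-almost every $x$.
\end{enumerate}
Moreover, $V_H(y)\sim\int V_H(y')\,dy'$ for almost every $y$.
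\end{theorem}

Part (a) applies in particular to the Halton sequence itself. The next theorem has no exceptional set. Let $h=\lfloor H/K\rfloor$ and define the moving average
\[
\bar D_N=\frac1h\sum_{l=0}^{h-1}D_{N+l},\qquad \bar\cD_H=\bar D_{N_H}.
\]

\begin{theorem}[Every orbit and every box]\label{thm:all}
Let the radices be bounded. For fixed real $t,t'$, uniformly in $x$ and $y$,
\[
\E\exp\Big(\ii\,\frac{t(\cD_H-\bar\cD_H)+t'\bar\cD_H}{\lambda^{s/2}}\Big)
=\exp\Big(-\frac{t^2V_H(y)}{2\lambda^s}\Big)\,
\E\exp\Big(\ii\,\frac{t'\bar\cD_H}{\lambda^{s/2}}\Big)+o(1).
\]
In particular, $(\cD_H-\bar\cD_H)/\sqrt{V_H(y)}\Longrightarrow\Normal(0,1)$ for every $x$ and every nondegenerate $y$.
\end{theorem}

\begin{remark}
Let $y$ be nondegenerate and take $t=t'$. Every subsequential limit of $(\cD_H-A_H)/\lambda^{s/2}$, with any centering $A_H$, then has a nondegenerate Gaussian convolution factor. So no orbit has temporal fluctuations of smaller order than $(\log H)^{s/2}$.
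\end{remark}

In dimension at least two, the moving average can change the limit law. Let $z\in G$ be the point with the same digits as $y$, using expansions that are not eventually maximal. Let $Z\sim\Normal(0,1)$ and $U\sim\operatorname{Unif}(0,1)$ be independent, so that $-\log U$ is exponential.

\begin{theorem}[Resonant boxes]\label{thm:res}
Let $s\ge2$ and $b_{i,j}=b_i$. Suppose that each $y_i\in(0,1)$ has a purely periodic expansion in base $b_i$. Suppose also that $q(z_i-x_i)=a$ for all $i$, where $a$ and $q\ge1$ are integers and $q$ is coprime to $b_1\cdots b_s$. Let $c$ be the rational number \eqref{eq:c}, and put
\[
\kappa=\frac{c}{(s-1)!\,\log b_1\cdots\log b_s}.
\]
Then there are constants $A_H$ such that
\[
\frac{\cD_H-A_H}{(\log H)^{s-1}}\Longrightarrow
\begin{cases}\sigma Z+\kappa\log U,&s=2,\\ \kappa\log U,&s\ge3,\end{cases}
\]
where, for $s=2$, $\sigma^2=\lim V_H(y)/\lambda^2>0$.
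\end{theorem}

If $\kappa\ne0$, the limit has a nonzero third cumulant. By convergence of types, no choice of centering and scaling then gives a Gaussian limit.

\begin{corollary}\label{cor:ex}\leavevmode
\begin{enumerate}
\item[(i)] For bases $(2,3)$, $x=0$ and $y=(\frac45,\frac35)$, the temporal CLT fails, and $\kappa=1/(20\log2\log3)$.
\item[(ii)] For bases $(3,5)$, $x=0$ and $y=(\frac12,\frac12)$, the temporal CLT holds.
\item[(iii)] For every $s\ge2$ and all pairwise coprime bases, the temporal CLT fails for some $x$ and some nondegenerate rational $y$.
\end{enumerate}
\end{corollary}

Thus neither ``almost every'' in Theorem~\ref{thm:main} can be removed when $s\ge2$. Dimension one behaves differently, and there we need no bound on the radices. Dropping the index $i$, put
\[
\omega_j=b_j\|B_{j-1}y\|,\qquad \Omega_m=\sum_{j\le m}\omega_j^2,\qquad
S_m=\sum_{j\le m}b_j^2,\qquad \Delta_m=S_m^{-2}\sum_{j\le m}b_j^4 .
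\]

\begin{theorem}[One odometer, arbitrary radices]\label{thm:one}
Let $s=1$, let $x$ be arbitrary, and suppose that $\Omega_m\to\infty$. There are constants $A_H$ and $a_H>0$ with $(\cD_H-A_H)/a_H\Longrightarrow\Normal(0,1)$ if and only if
\begin{equation}\label{eq:feller}
\max_{j\le m}\omega_j^2/\Omega_m\longrightarrow0.
\end{equation}
If $\Delta_m\log m\to0$, then $\Omega_m\to\infty$ and \eqref{eq:feller} hold for almost every $y$.
\end{theorem}

\subsection{Related results}
Beck \cite{Beck} proved a temporal CLT for the orbit of $0$ under a quadratic irrational rotation and a rational interval. Dolgopyat and Sarig \cite{DS} developed the general notion, and Bromberg and Ulcigrai \cite{BU} extended Beck's theorem. Corollary~\ref{cor:ex} shows that the direct analogue of Beck's theorem for planar Halton sequences holds for some rational boxes and fails for others.

For a single odometer, Levin and Merzbach \cite{LM} treated a constant radix. Avdeeva and Cellarosi \cite{AC} treated mixed radices with both the time and the endpoint random, and they asked for a quenched theorem for almost every endpoint. Theorem~\ref{thm:one} gives one, under a hypothesis weaker than the condition $\Delta_m=O(m^{-1/2-\eta})$ of their main corollary. Theorem~\ref{thm:main}(a) gives one in all dimensions, for bounded radices.

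The closest result in higher dimension is due to Levin \cite{L1}. For distinct prime bases, a box satisfying a digit condition, and almost every starting point, he proves a CLT for the two-sided sums over $-N\le n<N$. Theorem~\ref{thm:main}(b) is the counterpart for forward sums and mixed radices. His theorem gives no information about a prescribed orbit, whereas Theorems~\ref{thm:main}(a), \ref{thm:all} and~\ref{thm:res} do.

Several ideas come from earlier work.
\begin{itemize}
\item Levin \cite{L1} already uses $S$-unit equations and linear forms in logarithms for this problem. For $S$-unit equations in the theory of lacunary series, see Philipp \cite{Ph} and Fukuyama and Petit \cite{FP}.
\item Controlling an average over boxes by $p$-adic logarithmic forms is an idea from Levin's work on $L_p$ discrepancy \cite{L2}.
\item The boxes in Corollary~\ref{cor:ex}(iii) are modelled on those in his lower bound for the star discrepancy \cite{L3}.
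\end{itemize}

\subsection{Structure of the paper}
Section~2 writes $D_N$ as a sum of bounded periodic functions of $N$. Section~3 shows that the terms with period well below $H$ have a Gaussian sum on every orbit, and proves Theorem~\ref{thm:all}. The remaining terms form a boundary layer. It contains about $\lambda^{s-1}$ terms of period comparable to $H$, to be compared with the Gaussian scale $\lambda^{s/2}$; this is why $s=2$ is critical. Section~4 shows that the boundary layer typically cancels. Section~5 evaluates it for resonant boxes. Section~6 treats dimension one, and Section~7 lists open questions.

In Sections 2--5 we assume $b_{i,j}\le b$. Implied constants may depend on $b$ and $s$.

\section{Digital decomposition}

Fix $y$ and let $f_i=\1_{\{\varphi_i<y_i\}}$ on $G_i$. Let $E_{i,j}$ be conditional expectation, for Haar measure, given the residue modulo $B_{i,j}$. Put $f_{i,0}=y_i$ and $f_{i,j}=E_{i,j}f_i-E_{i,j-1}f_i$ for $j\ge1$. Then $f_{i,j}(w)=0$ unless $w\equiv z_i\pmod{B_{i,j-1}}$, and in that case
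\begin{equation}\label{eq:g}
f_{i,j}(w)=\min\{1,\max\{0,b_{i,j}\theta-w_j\}\}-\theta,\qquad\theta=\{B_{i,j-1}y_i\}.
\end{equation}
It follows that $\|f_{i,j}\|_\infty\asymp\|B_{i,j-1}y_i\|$.

For $r\in\Z_{\ge0}^s\setminus\{0\}$ set
\[
f_r=\prod_if_{i,r_i},\qquad P_r=\prod_iB_{i,r_i},\qquad P_r^-=\prod_iB_{i,\max(r_i-1,0)}.
\]
By the Chinese remainder theorem, $f_r$ is a mean-zero function on $\Z/P_r\Z$. It is supported on one class modulo $P_r^-$, hence on at most $b^s$ points. Let $F_r$ be the mean-zero function on $\Z/P_r\Z$ with $F_r(w+1)-F_r(w)=f_r(w)$. Define
\begin{equation}\label{eq:V}
V_H(y)=\sum_{P_r\le H}\|F_r\|_2^2 .
\end{equation}
We write $e(t)=e^{2\pi\ii t}$.

\begin{lemma}\label{lem:F}\leavevmode
\begin{enumerate}
\item[(i)] $\|F_r\|_\infty\asymp\|F_r\|_2\asymp\prod_i\|f_{i,r_i}\|_\infty\le1$.
\item[(ii)] If all $r_i\ge1$, then $\|F_r\|_2^2$ is a uniformly Lipschitz function of the numbers $\{B_{i,r_i-1}y_i\}$. This function depends only on the radices $b_{i,r_i}$ and on the residues of $P_r^-/B_{i,r_i-1}$ modulo $b_{i,r_i}$.
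\item[(iii)] We have $F_r(w)=\sum_mc_r(m)e(mw/P_r)$, summed over $-P_r/2<m\le P_r/2$ with $m\neq0$, and $c_r(m)\ll1/|m|$. The frequencies $m/P_r$ with $c_r(m)\ne0$ are pairwise distinct as $r$ and $m$ vary.
\end{enumerate}
\end{lemma}

\begin{proof}
The supporting class cuts $\Z/P_r\Z$ into at most $b^s$ equal arcs. The function $F_r$ is constant on each arc, and its jumps are the values of $f_r$. This gives (i).

Start at the point of that class whose digits $w_{i,r_i}$ all vanish. After $t$ arcs, these digits are $tP_r^-/B_{i,r_i-1}$ modulo $b_{i,r_i}$. Now (ii) follows from \eqref{eq:g}.

The bound in (iii) follows from $|\hat f_r(m)|\le b^s/P_r$. If $r_i\ge1$, then $E_{i,r_i-1}f_r=0$, so $c_r(m)=0$ when $b_{i,r_i}\mid m$. Hence $r_i$ is the least $j$ such that the $i$-th part of the reduced denominator of $m/P_r$ divides $B_{i,j}$. So the frequency determines $r$.
\end{proof}

We shall often use the elementary count
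\begin{equation}\label{eq:count}
\#\{r:t\le\log P_r<t+1\}\ll(1+t)^{s-1}.
\end{equation}
Together with Lemma~\ref{lem:F}(i), it gives $V_H\ll\lambda^s$ and
\begin{equation}\label{eq:Vinc}
V_H-V_T\ll\lambda^{s-1}\big(1+\log(H/T)\big)\qquad(1\le T\le H).
\end{equation}
The sum \eqref{eq:V} includes every $r$ with $\max r_i\le\lambda/(s\log b)$. Hence $V_H\gg\lambda^s$ for nondegenerate $y$.

Let $R_i$ be the least index with $B_{i,R_i}\ge2H$, and put $\cR=\{r\ne0:r_i\le R_i\text{ for all }i\}$. Then $\#\cR\ll\lambda^s$. The functions $f_i$ and $E_{i,R_i}f_i$ agree outside one class modulo $B_{i,R_i}$ and at most one further point. Therefore, for $0\le N\le2H$,
\begin{equation}\label{eq:dec}
D_N=\sum_{r\in\cR}X_r(N)+O(1),\qquad
X_r(N)=\sum_{n<N}f_r(x+n)=F_r(x+N)-F_r(x).
\end{equation}

\section{A CLT for the short periods on every orbit}

We use the following published results. Let $S$ be a fixed finite set of primes. In (B) and (Y), let $\alpha=\prod_{p\in S}p^{e_p}$ with integers $|e_p|\le J$, and let $k,m$ be integers with $0<|k|,|m|\le A$ and $k\alpha\ne m$. Assume $A,J\ge3$.

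\begin{itemize}
\item[(B)] (Baker--W\"ustholz \cite{BW}.) $|k\alpha/m-1|\ge\exp(-C_S\log A\log J)$.
\item[(Y)] (Yu \cite{Yu}.) $\ord_p(k\alpha/m-1)\le C_S\log A\log J$ for each $p\in S$.
\item[(E)] (Evertse \cite{Ev}.) Let $u_1,\dots,u_k$ be nonzero integers composed of primes in $S$. If no nonempty subsum vanishes, then $|\sum u_j|\gg_{S,k,\delta}\max|u_j|^{1-\delta}$ for every $\delta>0$. Up to proportionality, $\sum u_j=0$ has only finitely many solutions in which no proper subsum vanishes.
\item[(LS)] (Large sieve \cite{MV}.) If the frequencies $\xi$ are $1/H$-separated modulo $1$, then $\E|\sum c_\xi e(N_H\xi)|^2\le2\sum|c_\xi|^2$.
\end{itemize}

Let $F_r^{\le M}$ and $F_r^{>M}$ be the parts of $F_r$ with $|m|\le M$ and $|m|>M$. All estimates in this section are uniform in $x$ and $y$.

\begin{lemma}\label{lem:L2}
Fix an integer $M\ge0$. If $P_r\le H/\sqrt K$ for all $r$ in a set $\mathcal S$, then
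\[
\E\Big|\sum_{r\in\mathcal S}F_r^{>M}(x+N_H)\Big|^2\ll\frac{\#\mathcal S}{M+1}+1 .
\]
\end{lemma}

\begin{proof}
Put $A=\lambda^{2s}$. Since $P_r\le H$, each $F_r^{>A}(x+N_H)$ has $L^2$ norm $O(A^{-1/2})$. The sum of these terms therefore has norm $O(1)$.

Let $\xi=m/P_r$ and $\xi'=m'/P_{r'}$ be distinct frequencies with $|m|,|m'|\le A$. For large $H$, (B) gives
\[
|\xi-\xi'|\ge|\xi|\exp(-CL^2)\ge\sqrt K\exp(-CL^2)/H\ge1/H.
\]
If $|\xi-\xi'|>3/4$, then $P_r,P_{r'}\le4A$, and so $\|\xi-\xi'\|\ge(4A)^{-2}$. Thus the frequencies are $1/H$-separated modulo $1$. Now apply (LS) and Lemma~\ref{lem:F}(iii).
\end{proof}

\begin{lemma}\label{lem:mom}
Fix $0<\eps<1$ and integers $M,k\ge1$. Let $W=\sum_{P_r\le H^{1-\eps}}F_r^{\le M}$ and $v=\|W\|_2^2$. For every interval of integers $I$ with $|I|\ge H^{1-\eps/2}$,
\[
\frac1{|I|}\sum_{N\in I}W(x+N)^k=\mu_kv^{k/2}+o(\lambda^{sk/2}),
\]
where $\mu_k$ is the $k$-th moment of $\Normal(0,1)$.
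\end{lemma}

\begin{proof}
The real function $W$ has $O(\lambda^s)$ frequencies, and its coefficients are bounded. Expand $W^k$ over $k$-tuples $(\xi_1,\dots,\xi_k)$ of frequencies. Let $S$ consist of the primes up to $\max(b,M,k)$.

Suppose that $\sum\xi_j\notin\Z$, and let $a$ be the nearest integer. Delete vanishing subsums from $\xi_1+\dots+\xi_k-a$ until none is left. The remaining terms have absolute values in $[H^{-1+\eps},k]$ and a common denominator at most $H^k$. Clear the denominator and apply (E) with $\delta=\eps/(4k)$. This gives $\|\sum\xi_j\|\gg H^{-1+3\eps/4}$. The average over $I$ of the corresponding term is then $O(H^{-\eps/4})$, and all such tuples together contribute $o(1)$.

A tuple with $\sum\xi_j\in\Z$ splits into minimal blocks with integer sum. Each block has at least two elements. By the second part of (E), there are $O(\lambda^s)$ possible blocks of each size. Indeed, a block with sum $0$ is determined up to finitely many choices by its first element, and there are $O(1)$ blocks with a nonzero integer sum. So the tuples having a block of size at least $3$ contribute $O(\lambda^{s(k-1)/2})$.

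The other tuples split into pairs of opposite frequencies. Each pairing of $\{1,\dots,k\}$ contributes $v^{k/2}$, and only $O(\lambda^{s(k/2-1)})$ tuples are counted more than once.
\end{proof}

\begin{proposition}\label{prop:bulk}
Let $H/K^2\le T\le H/\sqrt K$, and put $Y_T(N)=\sum_{P_r\le T}F_r(x+N)$. Then
\[
\E[Y_T(N_H)]=o(\lambda^{s/2}),\qquad\E[Y_T(N_H)^2]=V_H+o(\lambda^s).
\]
If $|\Psi|\le1$ and $|\Psi(N+1)-\Psi(N)|\le K^2/H$ for $0\le N<H$, then for each fixed $t$,
\[
\E\big[\Psi(N_H)\exp(\ii tY_T(N_H)/\lambda^{s/2})\big]
=\exp\big(-t^2V_H/(2\lambda^s)\big)\,\E[\Psi(N_H)]+o(1).
\]
\end{proposition}

\begin{proof}
Take $W$ and $v$ from Lemma~\ref{lem:mom}. By Lemma~\ref{lem:L2} and \eqref{eq:count},
\[
\E|Y_T(N_H)-W(x+N_H)|^2+|V_H-v|\ll(\eps+1/M+o(1))\lambda^s .
\]
It is therefore enough to prove the claims for $W$ and $v$, and then let $\eps\to0$ and $M\to\infty$.

The two moment claims are cases of Lemma~\ref{lem:mom}. For the last claim, divide $[0,H)$ into intervals with lengths between $H^{1-\eps/2}$ and $3H^{1-\eps/2}$. On each interval, $\Psi$ varies by $o(1)$. Since $v/\lambda^s$ is bounded, the method of moments shows that the average of $\exp(\ii tW/\lambda^{s/2})$ over the interval is $\exp(-t^2v/(2\lambda^s))+o(1)$, uniformly.
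\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $T=H/\sqrt K$. By \eqref{eq:dec},
\[
D_N-\bar D_N=Y_T(N)-\frac1h\sum_{l<h}Y_T(N+l)
+\sum_{\substack{r\in\cR\\P_r>T}}\frac1h\sum_{l<h}\big(F_r(x+N)-F_r(x+N+l)\big)+O(1).
\]
In the second term, each $r$ with $P_r\le H/K^2$ contributes $O(P_r/h)=O(1/K)$. There are $O(\lambda^{s-1}L^3)$ other indices with $P_r\le T$. Lemma~\ref{lem:L2}, applied with $M=0$ to each point $x+l$, shows that they contribute $o(\lambda^{s/2})$ in $L^2$.

In the third term, for $l<h$ and $P_r>T$,
\[
\E|F_r(x+N_H)-F_r(x+N_H+l)|\le\frac hH\sum_{n<2H}|f_r(x+n)|
\ll\frac1K\Big(1+\frac H{P_r}\Big)\ll K^{-1/2}.
\]
Hence $\cD_H-\bar\cD_H=Y_T(N_H)+o(\lambda^{s/2})$ in $L^1$.

Finally, $|\bar D_{N+1}-\bar D_N|=|D_{N+h}-D_N|/h\ll\lambda^s/h$. So Proposition~\ref{prop:bulk} applies with $\Psi(N)=\exp(\ii t'\bar D_N/\lambda^{s/2})$.
\end{proof}

\section{The boundary layer for typical boxes and typical orbits}

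For $0\le N\le H$ define
\[
\cE_H(N)=\sum_{r\in\cR,\ P_r>H/K}X_r(N).
\]

\begin{proposition}\label{prop:edge}
There is a constant $C$ such that, uniformly in $N$ and in the variable that is not integrated,
\[
\|\cE_H(N)\|_{L^4(dx)}+\|\cE_H(N)\|_{L^4(dy)}\ll\lambda^{(s-1)/2}L^C .
\]
\end{proposition}

\begin{proof}
We have $|X_r|\ll1$. As a function of either $x$ or $y$, the term $X_r$ is supported on a set of measure at most $H/P_r^-$. In both norms, therefore,
\begin{equation}\label{eq:X4}
\|X_r\|_4\ll\min(1,H/P_r)^{1/4},\qquad
\sum_{r\in\cR,\ P_r>H/K}\|X_r\|_4^2\ll\lambda^{s-1}L^3 .
\end{equation}
For martingale differences $d_j$, the inequalities of Burkholder \cite[Theorem~2.10]{HH} and Minkowski give $\|\sum d_j\|_4^2\ll\sum\|d_j\|_4^2$. Apply this in each coordinate of a product space in turn. If $Z_r$ is a martingale difference of index $r_i$ in the $i$-th coordinate for every $i$, we obtain
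\begin{equation}\label{eq:burk}
\Big\|\sum_rZ_r\Big\|_4^2\ll\sum_r\|Z_r\|_4^2 .
\end{equation}
As functions of $x$, the $X_r$ have this property. This proves the bound in $L^4(dx)$.

Now fix $x$. We show that $X_r$ is almost a sum of a few martingale differences in $y$. Let $\ell=\lceil L^3\rceil$. First discard those $r$ for which $P_r/B_{i,r_i}\le e^\ell$ for some $i$. For each $i$ there are $O(\ell^{s-1})$ choices of the other coordinates. By \eqref{eq:X4}, the discarded terms have total norm $O(L^{3s})$.

Let $\mathsf E_{i,j}$ average the variable $y_i$ over the intervals $[k/B_{i,j},(k+1)/B_{i,j})$, and put $\mathsf E_{i,j}=0$ for $j<0$. For the remaining $r$, set
\[
X_r^*=\prod_i(\mathsf E_{i,r_i+\ell}-\mathsf E_{i,r_i-\ell})X_r
=\sum_{d\in(-\ell,\ell]^s\cap\Z^s}\ \prod_i(\mathsf E_{i,r_i+d_i}-\mathsf E_{i,r_i+d_i-1})X_r .
\]
Applying \eqref{eq:burk} for each $d$ and using \eqref{eq:X4}, we get
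\[
\Big\|\sum_rX_r^*\Big\|_4\ll\ell^s(\lambda^{s-1}L^3)^{1/2}.
\]
There are $O(\lambda^s)$ indices $r$. It therefore suffices to prove, for each $i$ and some $c_0>0$, that
\begin{equation}\label{eq:two}
\|X_r-\mathsf E_{i,r_i+\ell}X_r\|_\infty+\|\mathsf E_{i,r_i-\ell}X_r\|_\infty\ll\exp(-c_0L^2).
\end{equation}
By \eqref{eq:g}, the bounded function $X_r$ is affine in $y_i$ on each interval of level $r_i$. So the first term in \eqref{eq:two} is $O(2^{-\ell})$.

For the second term we may assume $j=r_i\ge\ell$. Put
\[
B=B_{i,j-\ell},\qquad Q=B_{i,j}/B,\qquad P'=P_r/B_{i,j}>e^\ell .
\]
As a function of $y_i$, the value $f_{i,j}(w)$ is supported on one interval of level $j-1$. Its integral is
\[
(E_{i,j}-E_{i,j-1})(1-\varphi_i)(w)=-\frac{w_j-(b_{i,j}-1)/2}{B_{i,j}}.
\]
Consequently
\[
\mathsf E_{i,j-\ell}f_{i,j}(w)=-Q^{-1}\Big(w_j-\frac{b_{i,j}-1}2\Big)\1_{\{w\equiv z_i\ (\mathrm{mod}\ B)\}}.
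\]
The product of the other factors of $f_r$ is bounded and supported on $O(1)$ classes modulo $P'$. Split the sum defining $X_r$ into the resulting progressions of difference $BP'$. Then $\mathsf E_{i,j-\ell}X_r$ is a bounded combination of $O(1)$ sums
\[
Q^{-1}\sum_{t\in I}g(t_0+tP'),
\]
where $I$ is an interval of integers and $g(u)=\lfloor b_{i,j}u/Q\rfloor-(b_{i,j}-1)/2$ for $0\le u<Q$, extended periodically.

The function $g$ has mean zero and variation $O(1)$, and $\gcd(P',Q)=1$. Expanding $g$ in a Fourier series, we bound each such sum by a constant times
\begin{equation}\label{eq:merit}
\sum_{k\ne0}\frac1{|k\,m(k)|},\qquad m(k)\equiv kP'\pmod Q,
\end{equation}
where $k$ and $m(k)$ are taken in $(-Q/2,Q/2]$.

We claim that $|k\,m(k)|\ge\exp(c_1L^2)$ for some $c_1>0$. Write $m=m(k)$ and $A=\max(3,|k|,|m|)$. If $kP'=m$, then $|m|>e^\ell$. Otherwise use $Q\ge2^\ell$ to choose a prime $p\le b$ with $\ord_pQ\gg\ell$. By (Y),
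\[
L^3\ll\ord_p(kP'-m)=\ord_pm+\ord_p(kP'/m-1)\ll L\log A .
\]
This proves the claim.

The map $k\mapsto m(k)$ is a bijection. By the claim and Cauchy--Schwarz, \eqref{eq:merit} is at most
\[
\exp(-c_1L^2/3)\sum_{k\neq0}|k\,m(k)|^{-2/3}\le\exp(-c_1L^2/3)\sum_{k\ne0}|k|^{-4/3}.
\]
This gives \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with $V_H(y)$ for random $y$. Lemma~\ref{lem:F}(i) and the upper bound on $V_H$ give $\int V_H\,dy\asymp\lambda^s$. The indices with some $r_i=0$ contribute $O(\lambda^{s-1})$ to $V_H$.

For two other indices $r,r'$, put $t=\min_i|r_i-r_i'|$. By Lemma~\ref{lem:F}(ii), the quantities $\|F_r\|_2^2$ and $\|F_{r'}\|_2^2$ are within $O(2^{-t})$ of functions of disjoint sets of digits of $y$. Their covariance is therefore $O(2^{-t})$, and the variance of $V_H$ is $O(\lambda^{2s-1})$. Apply Chebyshev's inequality and Borel--Cantelli along $H=\lceil\exp(k^2)\rceil$, and interpolate using \eqref{eq:Vinc}. We obtain $V_H(y)\sim\int V_H\,dy'$ for almost every $y$. So $V_H(y)\asymp\lambda^s$ in both cases (a) and (b).

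By Proposition~\ref{prop:edge} and Markov's inequality, the set of $y$ in case (a), or of $x$ in case (b), on which
\[
\E[\cE_H(N_H)^2]>\lambda^{s-1/4}
\]
has measure $O(\lambda^{-3/2}L^{4C})$. This is summable along $H=2^k$. So, outside a null set, $\E[\cE_H(N_H)^2]=o(\lambda^s)$ along the powers of two.

For general $H$, choose a power of two $H'\in[H,2H)$ and put $T=H'/K(H')$. By \eqref{eq:dec} with horizon $H'$,
\[
\cD_H=-Y_T(0)+Y_T(N_H)+\cE_{H'}(N_H)+O(1).
\]
Also $\E[\cE_{H'}(N_H)^2]\le2\E[\cE_{H'}(N_{H'})^2]=o(\lambda^s)$. Both conclusions now follow from Proposition~\ref{prop:bulk} with $\Psi=1$.
\end{proof}

\section{Resonant boxes: Gaussian and non-Gaussian limits}

Assume the hypotheses of Theorem~\ref{thm:res}. In this section, constants may also depend on $y$, $a$ and $q$. Let $\beta=b_1\cdots b_s$, and let $z_{i,j}$ be the digits of $y_i$.

Classify the points of the box by the first digit, in each coordinate, that differs from the digit of $z$. The box becomes the disjoint union of the classes
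\[
w_i\equiv z_i-d_ib_i^{j_i-1}\pmod{b_i^{j_i}}\qquad(1\le i\le s),
\]
where $j\in\Z_{\ge1}^s$ and $1\le d_i\le z_{i,j_i}$. Let $k_{j,d}\in(0,q\beta)$ be the solution of
\begin{equation}\label{eq:k}
kP_j/\beta\equiv-a\pmod q,\qquad
k\prod_{i'\ne i}b_{i'}^{j_{i'}-1}\equiv-qd_i\pmod{b_i}\quad(1\le i\le s),
\end{equation}
and put $u_{j,d}=k_{j,d}/(q\beta)$. Then $n_{j,d}=u_{j,d}P_j+a/q$ is an integer. Since $q(x_i+n-z_i)=qn-a$, the point $x+n$ lies in the class $(j,d)$ exactly when $n\equiv n_{j,d}\pmod{P_j}$.

All these data are periodic in each $j_i$, with a common period $\tau$. Define
\begin{equation}\label{eq:c}
c=\tau^{-s}\sum_{j\in\{1,\dots,\tau\}^s}\sum_d\Big(\frac12-u_{j,d}\Big).
\end{equation}
Let $\psi_u(t)=\lceil t-u\rceil-t$. This function has period $1$ and mean $\frac12-u$, and it equals $-t$ near $0$. We have $0\le n_{j,d}<P_j$ for all but finitely many $j$. Hence
\begin{equation}\label{eq:saw}
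D_N=\sum_{j,d}\psi_{u_{j,d}}\Big(\frac{N-a/q}{P_j}\Big)+O(1).
\end{equation}
Let $g_{j,d}(N)$ be the $(j,d)$ summand minus its mean over $N\in\Z/P_j\Z$. Its Fourier coefficients are $O(1/|m|)$.

\begin{lemma}\label{lem:mid}
For fixed $M\ge2$, uniformly in $l\in\Z$,
\[
\Big\|\sum_{H/K^2<P_j\le H/M}\ \sum_dg_{j,d}(N_H+l)\Big\|_2\ll\lambda^{s-1}\big(M^{-1/3}+o(1)\big).
\]
\end{lemma}

\begin{proof}
By (B), the number $\log b_2/\log b_1$ has finite Diophantine type. So its first $n$ multiples modulo $1$ have discrepancy $O(n^{-\delta})$ for some $\delta>0$; see \cite[Ch.~2, Theorem~3.2]{KN}. Fixing $j_3,\dots,j_s$ and counting the possible $j_2$, we find that a subinterval of $[0,\lambda]$ of length $\eta\le1$ contains $\log P_j$ for
\[
O\big((\eta+\lambda^{-\delta})\lambda^{s-1}\big)
\]
indices $j$.

Group the indices by $H/(2\Lambda)<P_j\le H/\Lambda$, where $\Lambda=M,2M,4M,\dots$. There are $O(L^3)$ groups, each of size $O(\lambda^{s-1})$. Fix a group and let $A=\min(\Lambda,\lambda)$. By the triangle inequality, the modes $|m|>A$ contribute norm $O(\lambda^{s-1}A^{-1/2})$.

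Now fix $m$ with $0<|m|\le A$. An interval of length $1/H$ contains $O(\nu)$ of the frequencies $m/P_j$, where $\nu=(\Lambda^{-1}+\lambda^{-\delta})\lambda^{s-1}$. Split these frequencies into $O(\nu)$ families that are $1/H$-separated. By (LS) and Cauchy--Schwarz, the mode $m$ contributes norm $O(\sqrt{\nu\lambda^{s-1}}/|m|)$.

The group therefore has norm
\[
\ll\lambda^{s-1}\Big(A^{-1/2}+(\Lambda^{-1/2}+\lambda^{-\delta/2})\log(2A)\Big).
\]
Summing over $\Lambda$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Take the moving average of \eqref{eq:saw}, and fix $M$. The terms with $P_j\le H/K^2$ contribute a constant plus $O(\lambda^s/K)$. The terms with $H/K^2<P_j\le H/M$ contribute a constant plus an error controlled by Lemma~\ref{lem:mid}.

For the remaining terms, put $\rho=\lambda^{s-1}/((s-1)!\prod_i\log b_i)$. Let $j$ range over one residue class modulo $\tau$, and give each point $\log P_j-\lambda$ the mass $\tau^s/\rho$. Since $\log b_2/\log b_1$ is irrational, Weyl's theorem shows that these measures converge to Lebesgue measure on bounded intervals. For large $M'$, the terms with $P_j>M'H$ total $O(\rho/M')$.

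Fix $\eta>0$. Uniformly for $v=N/H\in[\eta,2]$, it follows that
\begin{align*}
\frac1\rho\sum_{P_j>H/M}\sum_d\psi_{u_{j,d}}\Big(\frac{N-a/q}{P_j}\Big)
&=\tau^{-s}\sum_{j\in\{1,\dots,\tau\}^s}\sum_d\int_0^{Mv}\psi_{u_{j,d}}(t)\,\frac{dt}t+o(1)\\
&=c\log v+C_M+O\Big(\frac1{M\eta}\Big)+o(1),
\end{align*}
where $C_M$ does not depend on $v$. The moving average changes $v$ by at most $1/K$. Letting $M\to\infty$ and $\eta\to0$ slowly with $H$, we obtain constants $A_H$ with
\[
\frac{\bar\cD_H-A_H}{\lambda^{s-1}}\Longrightarrow\kappa\log U .
\]

If $s\ge3$, then $\lambda^{s/2}=o(\lambda^{s-1})$, so $\cD_H-\bar\cD_H$ is negligible by Theorem~\ref{thm:all}. Let $s=2$. By Lemma~\ref{lem:F}, the numbers $\|F_r\|_2^2$ with $r_1,r_2\ge1$ are positive and periodic in $r$. Hence $V_H/\lambda^2\to\sigma^2>0$. Theorem~\ref{thm:all} with $t=t'$ now gives the limit $\sigma Z+\kappa\log U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
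(i) We have $\frac45=0.\overline{1100}$ in base $2$ and $\frac35=0.\overline{1210}$ in base $3$. Thus
\[
z_1=\frac3{1-16}=-\frac15,\qquad z_2=\frac{16}{1-81}=-\frac15 .
\]
Take $a=-1$, $q=5$ and $\tau=4$. The congruences \eqref{eq:k} say that $k$ is odd and
\[
2^{j_1-1}3^{j_2-1}k\equiv1\pmod5,\qquad 2^{j_1-1}k\equiv d_2\pmod3 .
\]
Their solutions in $(0,30)$ are
\[
\begin{array}{c|cccc}
(j_2,d_2)&(1,1)&(2,1)&(2,2)&(3,1)\\\hline
j_1=1&1&7&17&19\\
j_1=2&23&11&1&17
\end{array}
\]
These add up to $96$. Hence $c=(4-96/30)/16=1/20$.

(ii) Here $z_1=z_2=-\frac12$, so we take $a=-1$, $q=2$ and $\tau=4$. By \eqref{eq:k}, the integer $k$ is odd and
\[
5^{j_2-1}k\equiv1\pmod3,\qquad 3^{j_1-1}k\equiv-2d_2\pmod5 .
\]
As $j$ varies, $k$ runs equally often over all units modulo $30$. The symmetry $k\mapsto30-k$ gives $c=0$.

(iii) Let $\tau\ge2$ be Euler's function of $\beta$. Take $y_i=1/(b_i^\tau-1)$ and $x=z$, so that $a=0$ and $q=1$. Only $j=(\tau,\dots,\tau)$ and $d=(1,\dots,1)$ occur in \eqref{eq:c}. The corresponding $k$ is coprime to $\beta$, and $\beta>2$. So $k/\beta\ne\frac12$ and $c\ne0$.
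\end{proof}

\section{One odometer with arbitrary radices}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The definitions of $f_j$ and $F_j$ in Section~2 do not require bounded radices. The function $F_j$ jumps only between $w$ and $w+1$ with $w\equiv z\pmod{B_{j-1}}$. It is therefore a function of the $j$-th digit of $w-z-1$. In particular, the $F_j$ are independent under Haar measure.

By \eqref{eq:g}, up to an additive constant, $F_j$ takes with equal probabilities the values
\[
\min\{t(1-\theta),(b_j-t)\theta\},\qquad t\in\Z/b_j\Z,\quad\theta=\{B_{j-1}y\}.
\]
These values lie in $[0,\omega_j]$, and they include $0,\|\theta\|,\dots,\lfloor b_j/2\rfloor\|\theta\|$. Hence $\|F_j\|_\infty\asymp\|F_j\|_2\asymp\omega_j$, with absolute constants. Put $\sigma_m^2=\sum_{j\le m}\|F_j\|_2^2\asymp\Omega_m$. If $B_{m-1}<H\le B_m$, the argument for \eqref{eq:dec} gives
\[
\cD_H=\sum_{j\le m}\big(F_j(x+N_H)-F_j(x)\big)+O(1).
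\]

Assume \eqref{eq:feller} and fix $k$. The last $k$ terms are uniformly $o(\sigma_m)$. The law of $x+N_H$ modulo $B_{m-k}$ is within $B_{m-k}/H\le2^{1-k}$ of the uniform law in total variation; this is the clock comparison used in \cite{AC}. Apply Lindeberg's theorem to the first $m-k$ terms and then let $k\to\infty$. This gives the CLT with $a_H=\sigma_m$.

Conversely, assume the CLT and take $H=B_m$. The variables $F_j(x+N_H)$ with $j\le m$ are then independent. Their sum divided by $\sigma_m$ has variance $1$ and a bounded fourth moment, so every subsequential limit is nondegenerate. By convergence of types, every such limit is Gaussian. If \eqref{eq:feller} failed, one normalized summand would converge along a subsequence to a bounded nondegenerate law. That law would be a convolution factor of a Gaussian, contrary to Cram\'er's theorem.

Finally, let $y$ be uniform. Let $\mathcal A_j$ be the event that the two-digit truncation of $\{B_{j-1}y\}$ lies in $[\frac14,\frac12]$. It has probability at least $\frac18$, and it implies $\omega_j\ge b_j/4$. The events with indices of the same parity are independent. Hoeffding's inequality, applied to each parity, shows that
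\[
\sum_{j\le m}b_j^2\1_{\mathcal A_j}\ge S_m/16
\]
outside a set of measure $2\exp(-c_2/\Delta_m)$, where $c_2>0$ is absolute. These measures are summable when $\Delta_m\log m\to0$. So almost surely $\Omega_m\ge S_m/256$ for all large $m$. Since $\max_{j\le m}\omega_j^2\le\sqrt{\Delta_m}\,S_m$, condition \eqref{eq:feller} follows.
\end{proof}

\section{Future work}

Three questions remain open here. First, our proofs give no rate of convergence for $s\ge2$, because the estimate (E) is ineffective. Second, unbounded radices in dimension $s\ge2$ would require the Diophantine estimates to be uniform in a growing set of primes. Third, consider the orbit of $0$ and a rational box for which $z_1,\dots,z_s$ are not all the same rational number. Theorem~\ref{thm:all} reduces the temporal limit law to that of the moving average, but we have not determined the latter.

\end{document}
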